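# Domain preserving heat flow scheme with optimal strong rate for stochastic differential equations with an arbitrary convex potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stochastic differential equations in $\mathbb R^d$ driven by a standard Brownian motion, whose drift is the negative gradient of a convex potential plus a Lipschitz term. The potential may be nonsmooth, may grow at any speed, and may be infinite outside an arbitrary convex domain whose boundary is attained. We construct a one-step scheme which stays in the open domain and has the optimal strong order $1/2$ for every such equation. Without the Lipschitz term, it preserves the invariant measure exactly, and its stationary root mean square error with step $h$ is at most $\frac\pi2\sqrt{dh}$, for all potentials and all times. We also prove that $n$ adaptive observations of the Brownian motion always give the optimal order one, up to logarithms. The main step is an identity which represents the error as an average of backward martingales.

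## 1. Introduction

This paper concerns the strong approximation of the stochastic differential equation (SDE)
$$
dX(t)\in\Big(b(X(t))-\tfrac12\,\partial V(X(t))\Big)dt+dW(t), \tag{1.1}
$$
where $W$ is a $d$-dimensional Brownian motion, $b$ is Lipschitz, and $V:\mathbb R^d\to(-\infty,\infty]$ is convex. The solution stays in the closure of $\{V<\infty\}$. Many positive models in finance and biology take this form after a logarithmic or Lamperti transformation. Systems of repelling particles and Brownian motion reflected in a convex set are further examples. Can one scheme preserve the domain and converge at the best possible rate for all these equations, with no condition on regularity, growth or boundary behaviour?

For scalar equations, Yi, Hu and Zhao [1] combined the logarithmic transformation with the truncated Euler–Maruyama method. They obtained positivity, and every order below $1/2$ under monotonicity and growth conditions which exclude the Cox–Ingersoll–Ross (CIR) model. Order one is known for implicit and projected schemes when the coefficients are smooth and enough inverse moments exist [2,3,4]. For the CIR model, Hefter and Jentzen [5] showed that the boundary can lower the rate of every method on a uniform grid, and Li, Qiao and Zhang [6] determined the optimal $L^1$ rates. For systems with singular drift, the rates in [4,7,8] rest on moment or Lyapunov conditions which keep the solution away from the singularities.

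Without such conditions, the best general rate we know of is $1/4$. It was proved, up to a logarithm, for projection schemes in convex domains [9,10], and for Euler schemes with nonsmooth convex potentials of controlled growth [11,12]. The papers [9,10,11] allow more general noise than (1.1).

We propose the scheme
$$
Y_{k+1}=\Phi_h\big(Y_k+h\,b(Y_k)+W((k+1)h)-W(kh)\big),\qquad Y_0=X(0). \tag{1.2}
$$
Here $\Phi_h$ is a fixed contraction, which undoes the action of the heat semigroup on the measure $\mu=e^{-V}dx$. For $b=0$ and $X(0)\sim\mu$ we prove
$$
\sup_{k\ge0}\ \mathbb E|X(kh)-Y_k|^2\le\frac{\pi^2}{4}\,d\,h\qquad\text{for every }V,\ d\text{ and }h. \tag{1.3}
$$
In the worst case over $V$, no method on the same grid improves this bound by more than an absolute factor. The order $1/2$ persists for general $b$ and deterministic initial data. We then show that $n$ adaptively chosen values of $W$ determine $X(1)$ up to an error $C(\log n)^{11}/n$. This determines the optimal order for the class (1.1), both on uniform grids and with adaptive observations.

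Up to rescaling, $\Phi_h$ is the heat flow map of Kim and Milman [13], known in generative modelling as the probability flow [14]. Noise and probability flow steps are alternated for sampling purposes in [15,16], and the proximal sampler has a related structure [17]. What is new here is that this iteration follows the path of (1.1), with the error (1.3).

Section 2 constructs the scheme and shows that it preserves the domain. Section 3 proves (1.3). Section 4 treats the general equation, the lower bound and examples. Section 5 proves the adaptive rate, and Section 6 concludes.

## 2. General idea

**Assumption 2.1.** The function $V$ is convex and lower semicontinuous, the set $D=\operatorname{int}\{V<\infty\}$ is nonempty, $\int e^{-V}dx=1$, and $b$ is globally Lipschitz.

The normalization is no restriction, because we may add $|x|^2$ and a constant to $V$, and add $x$ to $b$. As for every log-concave probability density, $V$ is bounded below and $\mu=e^{-V}dx$ has exponential tails.

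A solution of (1.1) is a continuous adapted pair $(X,K)$, with $X$ in $\overline D$ and $K$ of locally bounded variation, such that
$$
X(t)=X(0)+\int_0^tb(X)\,du+W(t)-K(t)
$$
and
$$
\int_s^t(z-X)\cdot dK+\frac12\int_s^tV(X)\,du\le\frac{t-s}2\,V(z),\qquad z\in D,\ s<t. \tag{2.1}
$$
We use the following facts from [18] and [19, Chapter 4]. There is a unique strong solution. Any two solutions satisfy $(X-X')\cdot d(K-K')\ge0$. For $b=0$, the problem has a unique solution $\Gamma(x,w)$ for each $x\in\overline D$ and each continuous input $w$ in place of $W$, and $\Gamma$ is continuous. Initial values are always independent of $W$.

We call a random vector $\Xi$ *$c$-subgaussian* if $\mathbb Ee^{v\cdot\Xi}\le e^{c^2|v|^2/2}$ for all $v\in\mathbb R^d$. Then
$$
\mathbb E|\Xi|^2\le c^2d,\qquad \mathbb E\exp\big(|\Xi|^2/4c^2\big)\le2^{d/2}. \tag{2.2}
$$
The second bound follows by integrating over a Gaussian $v$. By Jensen's inequality, subgaussian constants add under sums and integrals, whatever the dependence between the terms.

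Let $\xi\sim\mu$, and let $G$ be an independent standard Gaussian vector. For $s>0$, let $\mu_s$ be the law of $\xi+\sqrt sG$. Write its density as $\rho_s=e^{-V_s}$, and put
$$
a_s=\nabla V_s,\qquad H_s=\nabla^2V_s .
$$

**Lemma 2.2.**

(a) We have $0\preceq H_s\preceq s^{-1}I$ and $\partial_sa_s=\frac12\Delta a_s-H_sa_s$.

(b) Under $\mu_s$, the vector $a_s$ is $s^{-1/2}$-subgaussian.

(c) Let $x_0\in D$. There are $\varrho,C>0$ such that, for all $s\in(0,1]$, we have $V_s\ge-C$ everywhere, $V_s\le C$ on the ball $B(x_0,\varrho)$, and
$$
\varrho\,|a_s(z)|\le(z-x_0)\cdot a_s(z)+C,\qquad z\in\mathbb R^d. \tag{2.3}
$$

**Proof.** Differentiating the convolution gives
$$
a_s(z)=s^{-1/2}\,\mathbb E[G\mid\xi+\sqrt sG=z],\qquad H_s(z)=s^{-1}\big(I-\operatorname{Cov}(G\mid\xi+\sqrt sG=z)\big).
$$
This proves (b) and the upper bound in (a). The function $V_s$ is convex by Prékopa's theorem. The heat equation reads $\partial_sV_s=\frac12(\Delta V_s-|a_s|^2)$, and its gradient is the identity in (a).

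The first two bounds in (c) hold because $e^{-V}$ is bounded, and is bounded away from zero near $x_0$. For (2.3), insert $e=a_s(z)/|a_s(z)|$ in the inequality $V_s(x_0+\varrho e)\ge V_s(z)+a_s(z)\cdot(x_0+\varrho e-z)$. ∎

Adding a Brownian increment turns $\mu$ into $\mu_h$. Our idea is to return to the domain by a contraction which restores $\mu$ exactly. Consider the ordinary differential equation
$$
\frac{dz}{ds}=\frac12\,a_s(z). \tag{2.4}
$$
For $0<r\le s$, let $\Phi_{s,r}$ send the value of a solution at $s$ to its value at $r$.

**Theorem 2.3.** The limit $\Phi_h=\lim_{r\downarrow0}\Phi_{h,r}$ exists locally uniformly. It is $1$-Lipschitz and maps $\mu_h$ to $\mu$. Under $\mu_h$, the vector $\Phi_h(z)-z$ is $\sqrt h$-subgaussian. For every $h>0$, the scheme (1.2) satisfies
$$
\mathbb P(Y_k\in D\text{ for all }k\ge1)=1,
$$
and it leaves $\mu$ invariant when $b=0$.

**Proof.** Run towards smaller $s$, equation (2.4) is a gradient descent for convex functions. Hence $\Phi_{s,r}$ is $1$-Lipschitz. It maps $\mu_s$ to $\mu_r$, because $\partial_s\rho_s+\operatorname{div}(\frac12a_s\rho_s)=0$.

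If $z(h)\sim\mu_h$, Lemma 2.2(b) gives $\mathbb E\int_0^h|a_s(z(s))|\,ds\le2\sqrt{dh}$. So the limit exists almost everywhere, and then locally uniformly by the Lipschitz bound. The displacement is subgaussian with constant $\frac12\int_0^hs^{-1/2}ds=\sqrt h$.

Finally, $\Phi_h^{-1}(\mathbb R^d\setminus D)$ is null for $\mu_h$, and hence for Lebesgue measure. Given the past, the argument of $\Phi_h$ in (1.2) has a density. ∎

**Remark 2.4.** For $d=1$ the map $\Phi_h$ is increasing. Thus $\Phi_h=F^{-1}\circ F_h$, where $F$ and $F_h$ are the distribution functions of $\mu$ and $\mu_h$. For reflection in $[0,1]$, for instance,
$$
\Phi_h(x)=\mathbb E\min\{1,(x+\sqrt hG)^+\}.
$$
For product measures, $\Phi_h$ acts coordinatewise. In general, a step requires solving (2.4), whose right side is a ratio of Gaussian averages of $e^{-V}$. For $b=0$, an error $\delta$ in each evaluation of $\Phi_h$ changes $Y_k$ by at most $k\delta$.

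## 3. Strong convergence analysis

In this section $b=0$. We join the equation to the scheme by a family of diffusions whose marginal laws are all known.

We use the time reversal theorem of Haussmann and Pardoux [20] in the following form. Let $dZ=f(u,Z)du+\chi(u)dB$ on $[0,\tau]$. Suppose that $\chi$ takes values in $\{0,1\}$, and that $f$ is Borel, Lipschitz in space and of linear growth, uniformly in $u$. Suppose also that $Z(u)$ has a positive density $p_u$, with $p$ and $\nabla p$ continuous in $(u,z)$. Then, in its own filtration, $\bar Z(r)=Z(\tau-r)$ satisfies
$$
d\bar Z=(-f+\chi\nabla\log p)(\tau-r,\bar Z)\,dr+dM,
$$
where $M$ is a continuous martingale with $d\langle M^i,M^j\rangle=\delta_{ij}\,\chi(\tau-r)\,dr$.

**Lemma 3.1.** Let $\chi:[0,\tau]\to\{0,1\}$ be a step function. Let $\sigma$ be continuous and piecewise linear, with
$$
\sigma(0)=\sigma(\tau)=0,\qquad0\le\sigma\le h,\qquad\sigma'\le\chi .
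$$
Fix $\eta>0$. For $\theta\in[0,1]$ put $s(u)=\eta+\theta\sigma(u)$, and let
$$
dZ^\theta=\chi\,dB-\tfrac12(\chi-s')\,a_{s(u)}(Z^\theta)\,du. \tag{3.1}
$$
The Brownian motion $B$ and the independent initial value $Z^\theta(0)\sim\mu_\eta$ are the same for all $\theta$. Then $Z^1(\tau)-Z^0(\tau)$ is $\frac\pi2\sqrt h$-subgaussian. If $H_s\preceq\Lambda I$ for all $s$, it is also $h\sqrt\Lambda$-subgaussian.

**Proof.** Since $a_s\rho_s=-\nabla\rho_s$, we have
$$
\tfrac12\chi\,\Delta\rho_s+\tfrac12(\chi-s')\operatorname{div}(a_s\rho_s)=\tfrac12s'\Delta\rho_s=\partial_u\rho_{s(u)}.
$$
This is the Fokker–Planck equation of (3.1), whose drift is Lipschitz. Hence $Z^\theta(u)\sim\mu_{s(u)}$.

Fix $\theta\in(0,1)$ and $v\in\mathbb R^d$. Write $a$, $H$, $\partial_sa$ and $\Delta a$ for the values of these functions at $(s(u),Z^\theta(u))$. The noise is additive, so $Z^\theta$ is pathwise continuously differentiable in $\theta$. Let $y$ solve the adjoint equation
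$$
y'=\tfrac12(\chi-s')Hy,\qquad y(\tau)=v .
$$
Variation of constants gives
$$
v\cdot\partial_\theta Z^\theta(\tau)=\frac12\int_0^\tau y\cdot\big[\sigma'a-\sigma(\chi-s')\,\partial_sa\big]du. \tag{3.2}
$$

Now use the reversed time $r=\tau-u$. All functions are still evaluated at $u$, and primes still denote derivatives in $u$. The process $y$ is adapted to the reversed filtration, and
$$
dZ^\theta=-\tfrac12(\chi+s')\,a\,dr+dM,\qquad dy=-\tfrac12(\chi-s')Hy\,dr .
$$
By the Itô formula and the identity $\frac12\Delta a=\partial_sa+Ha$,
$$
\begin{aligned}
da&=\big[-s'\partial_sa-\tfrac12(\chi+s')Ha+\tfrac12\chi\Delta a\big]dr+H\,dM\\
&=(\chi-s')\big[\partial_sa+\tfrac12Ha\big]dr+H\,dM .
\end{aligned}
$$
In $d(y\cdot a)$, the two terms containing $y\cdot Ha$ cancel. Since $d\sigma=-\sigma'dr$, we obtain
$$
d(\sigma\,y\cdot a)=-y\cdot\big[\sigma'a-\sigma(\chi-s')\,\partial_sa\big]dr+\sigma\,Hy\cdot dM .
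$$
The function $\sigma$ vanishes at both ends. Therefore (3.2) becomes
$$
v\cdot\partial_\theta Z^\theta(\tau)=\frac12\int_0^\tau\sigma\,Hy\cdot dM. \tag{3.3}
$$

It remains to bound the quadratic variation. We have $d|y|^2=-(\chi-s')\,y\cdot Hy\,dr$ and $\chi-s'\ge(1-\theta)\chi$. Hence
$$
\int_0^\tau\chi\;y\cdot Hy\,dr\le\frac{|v|^2}{1-\theta}.
$$
Lemma 2.2(a) gives $\sigma^2|Hy|^2\le(\sigma^2/s)\,y\cdot Hy\le(h/\theta)\,y\cdot Hy$. So the quadratic variation in (3.3) is at most
$$
\frac{h\,|v|^2}{4\theta(1-\theta)}.
$$
This bound is deterministic. Thus $\partial_\theta Z^\theta(\tau)$ is subgaussian with constant $\frac12\sqrt{h/(\theta(1-\theta))}$, whose integral over $(0,1)$ is $\frac\pi2\sqrt h$.

If $H\preceq\Lambda I$, use instead $\sigma^2|Hy|^2\le h^2\Lambda\,y\cdot Hy$. The constant is then $\frac h2\sqrt{\Lambda/(1-\theta)}$, whose integral is $h\sqrt\Lambda$. ∎

We can now prove the main theorem. We write $\mathrm{KL}$ for relative entropy.

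**Theorem 3.2.** Let Assumption 2.1 hold with $b=0$. Let $h>0$, and let $\nu$ be the law of $X(0)$.

(i) If $\nu=\mu$, then $X(kh)-Y_k$ is $\frac\pi2\sqrt h$-subgaussian for every $k$. In particular, (1.3) holds.

(ii) For every $\nu$ and every nonempty finite set $J\subset\mathbb N$,
$$
\mathbb E\max_{k\in J}|X(kh)-Y_k|^2\le\pi^2h\Big(\frac d2+\mathrm{KL}(\nu\,|\,\mu)+\log|J|\Big).
$$

(iii) If $V$ is finite and $\nabla V$ is $\Lambda$-Lipschitz, the scheme has order one, uniformly in time. Namely, $\frac\pi2\sqrt h$ may be replaced by $h\sqrt\Lambda$ in (i), and $\pi^2h$ by $4\Lambda h^2$ in (ii).

(iv) Let $\nu=\mu$, and define
$$
d\tilde Z=dW-\tfrac12\mathbf 1_{\{t>h\}}\,a_h(\tilde Z)\,dt,\qquad\tilde Z(0)=X(0). \tag{3.4}
$$
Then $\tilde Z(t)-X(t)$ is $3\sqrt h$-subgaussian for all $t$. Moreover, $X(t)-X(s)$ is $\sqrt{t-s}$-subgaussian for all $s<t$.

**Proof.** *Step 1: smoothed potentials.* Let $X^\eta$ be the stationary solution of $dX^\eta=dW-\frac12a_\eta(X^\eta)dt$ on an interval $[0,T]$ containing the times considered.

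Apply Lemma 3.1 with $\tau=2kh$ and the following choice, for $0\le j<k$:

- On $[2jh,(2j+1)h]$, take $\chi=1$ and $\sigma'=1$, and let $B$ have the increments of $W$ on $[jh,(j+1)h]$.
- On $[(2j+1)h,(2j+2)h]$, take $\chi=0$ and $\sigma'=-1$.

For $\theta=0$, the process follows $X^\eta$ on the first kind of interval and rests on the second. For $\theta=1$, it is a Brownian motion on the first kind and follows (2.4) backwards on the second. Hence $Z^0(\tau)=X^\eta(kh)$ and $Z^1(\tau)=Y^\eta_k$, where $Y^\eta$ is the scheme with the map $\Phi_{h+\eta,\eta}$. So $X^\eta(kh)-Y_k^\eta$ is $\frac\pi2\sqrt h$-subgaussian.

For $t\ge h$, apply the lemma again with $\tau=t+h$. Take $\chi=1$ and $\sigma(u)=u\wedge h$ on $[0,t]$, and $\chi=0$ and $\sigma'=-1$ afterwards. This shows that $\Phi_{h+\eta,\eta}(\tilde Z^\eta(t))-X^\eta(t)$ is $\frac\pi2\sqrt h$-subgaussian. Here $\tilde Z^\eta$ solves (3.4) with $a_{h+\eta}$ and starts at $X^\eta(0)$.

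*Step 2: the limit $\eta\to0$.* The reversal of $X^\eta$ solves the same equation, with a Brownian motion $\bar W$. Put $\delta W=W(t)-W(s)$ and $\delta\bar W=\bar W(T-s)-\bar W(T-t)$. Subtracting and adding the two equations gives the decomposition of Lyons and Zheng [21]:
$$
X^\eta(t)-X^\eta(s)=\tfrac12(\delta W-\delta\bar W),\qquad\int_s^ta_\eta(X^\eta)\,du=\delta W+\delta\bar W. \tag{3.5}
$$
Thus the increments of $X^\eta$ are $\sqrt{t-s}$-subgaussian, and the family $(X^\eta)_{\eta\le1}$ is tight.

Let $K^\eta=\frac12\int_0^\cdot a_\eta(X^\eta)du$. Integration by parts gives $\int(z-x_0)\cdot a_\eta\,d\mu_\eta=d$. By (2.3), the expected total variation of $K^\eta$ is therefore bounded. By the Skorokhod representation theorem, we may assume that along a subsequence, almost surely, $(X^\eta,W,K^\eta)$ converges uniformly and the variations stay bounded. The limit $X$ has marginals $\mu$, and $X(0)$ is independent of $W$.

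By convexity, $(X^\eta,K^\eta)$ satisfies (2.1) with $V_\eta$ in place of $V$. The Stieltjes integrals converge, and $V_\eta(z)\to V(z)$ on $D$. Since $e^{-V}$ is bounded and upper semicontinuous, $\liminf V_\eta(x_\eta)\ge V(x)$ whenever $x_\eta\to x$. Fatou's lemma now gives (2.1) for the limit. Hence $X=\Gamma(X(0),W)$.

The maps $\Phi_{h+\eta,\eta}=\Phi_{h,\eta}\circ\Phi_{h+\eta,h}$ converge locally uniformly to $\Phi_h$. So $Y^\eta_k\to Y_k$, and also $\tilde Z^\eta\to\tilde Z$. Subgaussian bounds pass to the limit by Fatou's lemma. This proves (i) and the increment bound in (iv).

For $t\ge h$ we have $\tilde Z(t)\sim\mu_h$. Step 1 and Theorem 2.3 then give (iv) with constant $(\frac\pi2+1)\sqrt h$. For $t<h$, use $\tilde Z(t)-X(t)=W(t)-(X(t)-X(0))$.

*Step 3: the remaining assertions.* The entropy inequality states that $\mathbb E_\nu S\le\mathrm{KL}(\nu|\mu)+\log\mathbb E_\mu e^S$. Apply it to $S=\max_{k\in J}|X(kh)-Y_k|^2/(\pi^2h)$. By (2.2), $\mathbb E_\mu e^S\le|J|\,2^{d/2}$, which gives (ii).

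In case (iii), the function
$$
\rho_s(x)e^{\Lambda|x|^2/2}=\mathbb E\,e^{\Lambda|x|^2/2-V(x-\sqrt sG)}
$$
is an average of log-convex functions, so it is log-convex. Hence $H_s\preceq\Lambda I$, and we may use the second bound of Lemma 3.1 throughout. ∎

## 4. Convergence rate of the numerical scheme

We return to general $b$ on a fixed interval $[0,T]$. From now on, constants may depend on $V,b,d,T$, on a point $x_0\in D$, on a bound for $|X(0)|$, and on the exponent $p\ge1$. They never depend on the step size. Let $\mathbb Q$ be the product of $\mu$ and Wiener measure.

**Lemma 4.1.** Let $X(0)$ be bounded, with law at most $m\mu$ for some $m\ge1$. Put $\tilde W=W+\int_0^\cdot b(X)du$, so that $X=\Gamma(X(0),\tilde W)$. There are $C,\gamma>0$, independent of $m$, such that $\mathbb E\exp(\gamma\sup_{t\le T}|X(t)|^2)\le C$ and
$$
\mathbb P\big((X(0),\tilde W)\in A\big)\le C\,(m\,\mathbb Q(A))^\gamma \tag{4.1}
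$$
for every Borel set $A$. The same holds with $V_s$ and $\mu_s$ in place of $V$ and $\mu$, uniformly in $s\in(0,1]$.

**Proof.** By (2.1), $(X-x_0)\cdot dK\ge-C\,dt$. The constant is uniform in $s$ by Lemma 2.2(c). For $R=(1+|X-x_0|^2)^{1/2}$, the Itô formula gives $dR\le CR\,dt+dN$, where $N$ is a martingale with $d\langle N\rangle\le dt$. By the Gronwall inequality, $\sup R\le C(1+\sup|N|)$. This proves the exponential integrability.

Put
$$
\mathcal E=\exp\Big(-\int_0^Tb(X)\cdot dW-\frac12\int_0^T|b(X)|^2dt\Big).
$$
Novikov's condition holds on short intervals. So under $\mathcal E\,d\mathbb P$, the process $\tilde W$ is a Brownian motion independent of $X(0)$. By the Cauchy–Schwarz inequality and the exponential integrability, $\mathbb E\,\mathcal E^{-2\gamma}\le C$ for small $\gamma\le\frac12$.

Splitting according to whether $\mathcal E<1/\lambda$, we bound the left side of (4.1) by $C\lambda^{-2\gamma}+\lambda m\mathbb Q(A)$. Take $\lambda=(m\mathbb Q(A))^{-1/2}$. ∎

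Suppose that functionals $\Xi_1,\dots,\Xi_j$ are $c$-subgaussian under $\mathbb Q$. Then (2.2), (4.1) and integration of the tail give
$$
\Big\|\max_{i\le j}|\Xi_i(X(0),\tilde W)|\Big\|_p\le C\,c\,\sqrt{\log(2jm)}. \tag{4.2}
$$

**Theorem 4.2.** Let Assumption 2.1 hold, and let $h=T/n$ with $n\ge2$. If $X(0)=x_0\in D$, then
$$
\Big\|\max_{k\le n}|X(kh)-Y_k|\Big\|_p\le C\sqrt{\frac{\log n}{n}} .
$$
If $X(0)$ is as in Lemma 4.1, then $\max_{k\le n}\|X(kh)-Y_k\|_p\le C\sqrt{\log(2m)/n}$.

**Proof.** Consider the second case first. Let $\tilde Y$ be the scheme with $b=0$ driven by $\tilde W$, and put
$$
e_k=|X(kh)-\tilde Y_k|,\qquad o_k=\frac1h\int_{kh}^{(k+1)h}|X(t)-X(kh)|\,dt .
$$
Theorem 3.2 and (4.2) give
$$
\|e_k\|_p+\|o_k\|_p\le C\sqrt{h\log(2m)},\qquad\Big\|\max_ke_k\Big\|_p\le C\sqrt{h\log(2nm)}.
$$
Since $\Phi_h$ is $1$-Lipschitz,
$$
|Y_{k+1}-\tilde Y_{k+1}|\le(1+Ch)|Y_k-\tilde Y_k|+Ch(e_k+o_k).
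$$
Thus $\max_k|Y_k-\tilde Y_k|\le Ch\sum_{k<n}(e_k+o_k)$. This proves the second assertion. It also bounds the maximal error in $L^p$ by $C\sqrt{h\log(2nm)}$.

For the first assertion we may assume that $h$ is small. Replace $x_0$ by a uniform point of $B(x_0,h)$. By monotonicity, this changes $X$ and $Y$ by at most $Ch$. The bound just proved applies with $m=Ch^{-d}$. ∎

The estimate (1.3) is sharp in both $h$ and $d$.

**Theorem 4.3.** There is an absolute constant $c>0$ with the following property. Let $\mu$ be uniform on $[0,\sqrt h]^d$, let $b=0$, and let $X(0)\sim\mu$. For every $k\ge1$ and every measurable function $\hat X$ of $X(0),W(h),W(2h),\dots$,
$$
\mathbb E|X(kh)-\hat X|^2\ge c\,d\,h .
$$

**Proof.** By independence of the coordinates and scaling, take $d=h=1$. Revealing $X(k-1)$ can only reduce the best error. By stationarity, we may therefore take
$$
c=\mathbb E\operatorname{Var}\big(X(1)\mid X(0),W(1)\big).
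$$
Fix $X(0)$ and $W(1)$. An input which ends with a monotone rise of height one gives $X(1)=1$, and one which ends with such a fall gives $X(1)=0$. The map $\Gamma$ is continuous, and the Brownian bridge has full support. So the conditional variance is positive. ∎

**Example 4.4.** Suppose that a scalar SDE satisfies Feller's condition, and that its Lamperti transform is $dy=f(y)dt+dW$ on an interval. Suppose that $f$ is continuous and that $f(y)-cy$ is nonincreasing for some $c$. This is (1.1) with $V'=-2(f-cy)$ and $b(y)=cy$, up to the normalization of $V$. Theorem 4.2 applies to $y$ without any condition on derivatives or inverse moments. The Ginzburg–Landau and SIS models of [1] belong to this class.

**Example 4.5.** Consider the CIR model $dx=\kappa(\lambda-x)dt+\vartheta\sqrt x\,dW$ with $\kappa>0$. Put $\delta=4\kappa\lambda/\vartheta^2$ and $y=2\sqrt x/\vartheta$. Then $b=0$ and
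$$
V(y)=-(\delta-1)\log y+\kappa y^2/2+\text{const},\qquad y>0.
$$
This potential is convex exactly when $\delta\ge1$, which includes attainable boundaries.

For $\delta\le1$, the minimal $L^1$ error for $x(T)$ on a uniform grid has exact order $n^{-\delta/2}$ [5,6]. The case $\delta=1$ shows that the order $1/2$ in $L^2$ cannot be improved even for a fixed potential. The case $\delta<1$ shows that it fails as soon as convexity is lost.

**Example 4.6.** On $\{x_1<\dots<x_d\}$, let
$$
V(x)=-\beta\sum_{i<j}\log(x_j-x_i)+|x|^2/2+\text{const}.
$$
Then (1.1) with $b=0$ is the confined Dyson Brownian motion [22]. The scheme keeps the particles strictly ordered. It satisfies (1.3) for every $d$ and every $\beta>0$, including the range $\beta<1$, where the exact particles collide.

**Example 4.7.** If $\mu$ is uniform on a convex body and $b=0$, then $X$ is normally reflected Brownian motion. The bound (1.3) does not depend on the shape, size or smoothness of the body.

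## 5. Order one with adaptive observations

A *sequential method* evaluates $W$ at increasing times, each chosen from the values already seen, and returns a measurable function of these values. As in [6,25], its cost is the number of evaluations. By scaling, we take $T=1$.

**Theorem 5.1.** Let Assumption 2.1 hold, let $X(0)=x_0\in D$, and let $p\ge1$. For every $n\ge2$ there is a sequential method, using at most $n$ evaluations, whose output $\hat X$ lies in $D$ and satisfies
$$
\|X(1)-\hat X\|_p\le C\,\frac{(\log n)^{11}}{n}.
$$

The exponent one is optimal for the class. Indeed, for the CIR model of Example 4.5, every adaptive method with $n$ evaluations has $L^1$ error at least $c/n$ [25].

Let $\varepsilon$ be a small power of $1/2$, and put
$$
L=\log(1/\varepsilon),\qquad U=V_{\varepsilon^2},\qquad\mathbb T=\varepsilon^2\mathbb Z\cap[0,1],\qquad\mathcal H=\{2\varepsilon^2,4\varepsilon^2,8\varepsilon^2,\dots,\varepsilon\}.
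$$
We say that an event holds *with high probability* if its complement has probability $O(\varepsilon^q)$ for every $q$. We repeatedly use the exponential inequality for continuous local martingales,
$$
\mathbb P\big(\langle N\rangle\le c^2,\ |N|>Lc\big)\le2e^{-L^2/2}. \tag{5.1}
$$

Let $\xi$ now be uniform on $B(x_0,\varepsilon^2)$. Replacing $x_0$ by $\xi$, and mollifying $b$ at scale $\varepsilon$, changes $X$ by at most $C\varepsilon$. We make both changes. For a continuous path $w$, let $Z[w]$ solve
$$
dZ=\big(b-\tfrac12\nabla U\big)(Z)\,dt+dw,\qquad Z(0)=\xi .
$$

**Lemma 5.2.** We have $\|X(1)-Z[W](1)\|_p\le C\varepsilon\sqrt L$.

**Proof.** Write $Z=Z[W]$. Let $\tilde Z$ solve (3.4) with $h=\varepsilon^2$ and with $\tilde W$ in place of $W$. Theorem 3.2(iv) and (4.2), with $m=C\varepsilon^{-2d}$, give
$$
\sup_t\|\tilde Z(t)-X(t)\|_p\le C\varepsilon\sqrt L.
$$
By Lemma 2.2, $|\nabla U(z)|\le C+\varepsilon^{-2}|z-x_0|$. The Gronwall inequality on $[0,\varepsilon^2]$ then gives $\|Z(t)-\tilde Z(t)\|_p\le C\varepsilon$ on that interval. For $t>\varepsilon^2$, monotonicity of $\nabla U$ gives
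$$
d|Z-\tilde Z|\le|b(Z)-b(X)|\,dt\le C\big(|Z-\tilde Z|+|\tilde Z-X|\big)dt .
$$
Apply the Gronwall inequality once more. ∎

The step size will be chosen from the second differences
$$
\omega_i(x,r)=U(x+re_i)+U(x-re_i)-2U(x),\qquad\omega=\sum_{i=1}^d\omega_i .
$$
Let $U_x$ be $U$ minus its tangent plane at $x$. It is convex and nonnegative, and it is at most $\omega(x,r)$ at the points $x\pm re_i$. Hence $0\le U_x\le\omega(x,r)$ on $B(x,r/\sqrt d)$. It follows that
$$
|\nabla U(z)-\nabla U(x)|\le\frac{2\sqrt d}{r}\,\omega(x,r)\qquad\text{if }|z-x|\le\frac r{2\sqrt d}. \tag{5.2}
$$
The same bound for $U_z$ gives
$$
\omega(x,r)\le2d\,\omega(z,2\sqrt d\,r)\qquad\text{if }|z-x|\le r. \tag{5.3}
$$

**Lemma 5.3.** With high probability, the path $Z=Z[W]$ has the following properties.

(i) For all $s<t$ in $\mathbb T$ and all $u\in[s,t]$, we have $|Z(u)-Z(s)|\le L\sqrt{t-s}$.

(ii) Let $s<t$ be in $\mathbb T$, and put $h=t-s$. If $|\nabla U(Z(u))-\nabla U(Z(s))|\le\varepsilon^2h^{-3/2}$ on $[s,t]$, then
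$$
h\int_s^t\Delta U(Z)\,du\le8L\varepsilon^2 .
$$

(iii) For each $h\in\mathcal H$, the time spent by $Z$ in the set
$$
\big\{z:\ \omega(z,2\sqrt d\,L^3\sqrt h)>\varepsilon^2/(2dh)\big\}
$$
is at most $CL^8h/\varepsilon$.

**Proof.** By Lemma 4.1 for the potential $U$, we may assume that $b=0$ and that $Z$ is stationary. Then (3.5) holds. With high probability, $W$ and the reversed Brownian motion oscillate by at most $L\sqrt{t-s}$ over every interval $[s,t]$ with endpoints in $\mathbb T$. This gives (i), and also $|\int_s^t\nabla U(Z)du|\le2L\sqrt{t-s}$.

For (ii), put $\kappa=\varepsilon^2h^{-3/2}$ and $x=Z(s)$. Note that $\kappa\sqrt h\le1$. The Itô formula gives
$$
\int_s^t\Delta U(Z)\,du=2U_x(Z(t))-2\int_s^t\nabla U_x(Z)\cdot dW+\int_s^t\nabla U_x(Z)\cdot\nabla U(Z)\,du .
$$
Under the hypothesis of (ii), the first term is at most $2\kappa L\sqrt h$, by convexity and (i). By (5.1), the second term has the same bound with high probability, simultaneously for all such intervals. The third term is at most
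$$
\kappa\Big(\Big|\int_s^t\nabla U(Z)\,du\Big|+2\kappa h\Big)\le4\kappa L\sqrt h .
$$
This proves (ii).

For (iii), note that $\int e^{-U/2}dx\le C$, by the Cauchy–Schwarz inequality and the moment bounds of $\mu_{\varepsilon^2}$. Hence $\mathbb P(U(Z(t))>L^2)\le Ce^{-L^2/2}$. With high probability, the time spent in $\{U>L^2\}$ is therefore at most $\varepsilon^2$. It remains to treat, for each $i$, the bounded set
$$
E=\{U\le L^2,\ \omega_i(\cdot,R)>\alpha\},\qquad R=2\sqrt d\,L^3\sqrt h,\quad\alpha=\frac{\varepsilon^2}{2d^2h}.
$$

Fix a line parallel to $e_i$. On it, $\{U\le L^2\}$ is an interval, and $U\ge-L^2$. At distance at least $\ell$ from the ends of this interval, convexity gives $|\partial_iU|\le2L^2/\ell$. Moreover,
$$
\omega_i(x,R)=\int(R-|z|)^+\,\partial_i^2U(x+ze_i)\,dz .
$$
So the integral of $\omega_i$ over the points at distance at least $\ell+R$ from the ends is at most $4L^2R^2/\ell$. Choose $\ell=LR/\sqrt\alpha$. Then $E$ meets the line in a set of length at most
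$$
2(\ell+R)+\frac{4L^2R^2}{\ell\alpha}\le8\ell=CL^4h/\varepsilon .
$$

Let $\psi$ be a mollification of $\mathbf 1_E$, and let $\Psi$ be its primitive in $x_i$ from $-\infty$. Thus $0\le\Psi\le8\ell$. As in [23], we express the covariation of $\Psi(Z)$ and $Z^i$ through forward and backward integrals:
$$
\begin{aligned}
\int_0^1\psi(Z)\,dt&=-\int_0^1\Psi(Z)\,dZ^i-\int_0^1\Psi(\bar Z)\,d\bar Z^i\\
&=-\int_0^1\Psi(Z)\,dW^i-\int_0^1\Psi(\bar Z)\,d\bar W^i+\int_0^1(\Psi\,\partial_iU)(Z)\,dt .
\end{aligned}
$$
By (5.1), this is at most $8\ell\big(2L+\int_0^1|\nabla U(Z)|dt\big)$ with high probability.

The exponential tails of $\mu$, together with (i), give $\sup|Z-x_0|\le2L^2$ with high probability. The Itô formula for $|Z-x_0|^2$, with (2.3) and (5.1), then gives $\int_0^1|\nabla U(Z)|dt\le CL^4$. The probability bounds do not depend on the mollification, so we may let $\psi\to\mathbf 1_E$ in $L^1(\mu_{\varepsilon^2})$. This proves (iii). ∎

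**Proof of Theorem 5.1.** *Step 1: the method.* Let $h(x)$ be the largest $h\in\mathcal H$ such that
$$
h\,\omega(x,L^3\sqrt h)\le\varepsilon^2 . \tag{5.4}
$$
If there is none, put $h(x)=\varepsilon^2$. For a given partition, write $\operatorname{lin}w$ for the piecewise linear interpolation of $w$, and $\operatorname{br}w=w-\operatorname{lin}w$.

Let $B$ be a Brownian motion independent of $(\xi,W)$. We construct nodes $t_k\in\mathbb T$, a path $W'$ and the process $Z'=Z[W']$ recursively. Start from $t_0=0$. Given $Z'(t_k)$, put
$$
t_{k+1}=\min\{1,\ t_k+h(Z'(t_k))\}.
$$
Evaluate $W(t_{k+1})$, and set $W'=\operatorname{lin}W+\operatorname{br}B$ on $I_k=[t_k,t_{k+1}]$.

*Step 2: rotation of the bridges.* We adapt the Gaussian rotation of Maurey and Pisier [24]. For $0\le\theta\le\pi/2$, put
$$
\begin{aligned}
W^\theta&=\operatorname{lin}W+\cos\theta\,\operatorname{br}W+\sin\theta\,\operatorname{br}B,\\
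B^\theta&=\operatorname{lin}B-\sin\theta\,\operatorname{br}W+\cos\theta\,\operatorname{br}B .
\end{aligned}
$$
The interval $I_k$ is known at time $t_k$. On it, we rotate two independent bridges, which are independent of the increments. By induction, $W^\theta$ and $B^\theta$ are independent Brownian motions, independent of $\xi$. The rotation can be inverted step by step. So $t_{k+1}$ is also determined by $\xi$ and by $(W^\theta,B^\theta)$ up to time $t_k$.

Let $Z^\theta=Z[W^\theta]$. Then $Z^0=Z[W]$, $Z^{\pi/2}=Z'$ and $\partial_\theta W^\theta=\operatorname{br}B^\theta$. For $t\in\mathbb T$ and $i\le d$, let
$$
y'=\big(\tfrac12\nabla^2U-\nabla b^{\mathsf T}\big)(Z^\theta)\,y,\qquad y(t)=e_i .
$$
Differentiating $|y|^2$ gives $|y|\le C$ and $\int_0^ty\cdot\nabla^2U\,y\,du\le C$. Let $\bar y_k$ be the average of $y$ over $I_k$, and put
$$
M^\theta_{t,i}=\sum_{k:\ t_{k+1}\le t}\int_{I_k}(y-\bar y_k)\cdot dB^\theta .
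$$
These integrals can be defined pathwise, by integration by parts. When $t$ is a node, variation of constants shows that the vector $M_t^\theta$ equals $\partial_\theta Z^\theta(t)$.

Now enlarge the filtration of $B^\theta$ by $\xi$ and the whole path $W^\theta$. Then $B^\theta$ is still a Brownian motion and the integrand is predictable. Thus $M^\theta_{t,i}$ is an Itô integral. Its quadratic variation $Q^\theta_{t,i}$ is always at most $C$. By the Cauchy–Schwarz inequality, the squared oscillation of $y$ on $I_k$ is at most
$$
C\int_{I_k}\Delta U(Z^\theta)\,du\int_{I_k}y\cdot\nabla^2U\,y\,du+C|I_k|^2 .
$$
Since $|I_k|\le\varepsilon$, it follows that
$$
Q^\theta_{t,i}\le C\varepsilon^2+C\max_{k:\ t_{k+1}\le t}\ |I_k|\int_{I_k}\Delta U(Z^\theta)\,du . \tag{5.5}
$$

*Step 3: the error.* Suppose that $Z^\theta$ has properties (i) and (ii) of Lemma 5.3, and that
$$
|Z^\theta(t_k)-Z'(t_k)|\le L^2\varepsilon\qquad\text{for all nodes }t_k<t. \tag{5.6}
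$$
Consider a step in (5.5), and put $x=Z'(t_k)$ and $h=h(x)$. If $h=\varepsilon^2$, its term in (5.5) is at most $d\varepsilon^2$, because $\nabla^2U\preceq\varepsilon^{-2}I$.

Otherwise (5.4) holds. On $I_k$, the distance from $Z^\theta$ to $x$ is at most
$$
L^2\varepsilon+L\sqrt h\le\frac{L^3\sqrt h}{2\sqrt d}.
$$
By (5.2), the oscillation of $\nabla U(Z^\theta)$ on $I_k$ is at most $4\sqrt d\,L^{-3}\varepsilon^2h^{-3/2}\le\varepsilon^2|I_k|^{-3/2}$. Property (ii) then bounds the term by $8L\varepsilon^2$. Hence $Q^\theta_{t,i}\le C_1L\varepsilon^2$.

Let $\Omega_\theta$ be the event that $Z^\theta$ has properties (i) and (ii), and that for all $t\in\mathbb T$ and $i\le d$,
$$
Q^\theta_{t,i}\le C_1L\varepsilon^2\quad\Longrightarrow\quad|M^\theta_{t,i}|\le\sqrt{C_1}\,L^{3/2}\varepsilon .
$$
By Lemma 5.3 and (5.1), $\Omega_\theta$ holds with high probability, uniformly in $\theta$. Put
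$$
S=\int_0^{\pi/2}\mathbf 1_{\Omega_\theta^c}\max_{t\in\mathbb T}|M_t^\theta|\,d\theta .
$$
Since $Q^\theta_{t,i}\le C$, we have $\mathbb ES\le C\varepsilon^{-2}\sup_\theta\mathbb P(\Omega_\theta^c)^{1/2}$. So $S\le\varepsilon$ with high probability.

On the event $S\le\varepsilon$, we argue by induction over the nodes. If $t$ is a node and (5.6) holds for every $\theta$, then for every $\theta$,
$$
|Z^\theta(t)-Z'(t)|\le\int_0^{\pi/2}|M^\phi_t|\,d\phi\le CL^{3/2}\varepsilon+S\le L^2\varepsilon .
$$
This continues the induction. Thus $|Z[W](1)-Z'(1)|\le L^2\varepsilon$ with high probability.

*Step 4: the cost.* Since $W'$ is a Brownian motion, Lemma 5.3 applies to $Z'$. Let $h\in\mathcal H$. If $h(Z'(t_k))=h/2$, then (5.4) fails for $h$ at $Z'(t_k)$. By (i) and (5.3), $Z'$ lies in the set of (iii) throughout $I_k$. So there are at most $CL^8/\varepsilon$ such steps. There are also at most $1+1/\varepsilon$ steps with $h(Z'(t_k))=\varepsilon$. With high probability, the total number of steps is therefore at most $C_2L^9/\varepsilon$.

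If this budget would be exceeded, stop and return $x_0$. Otherwise, project $Z'(1)$ onto $\overline D$, and move it into $D$ by a distance at most $\varepsilon$ towards $x_0$. All moments of $X(1)$ and $Z'(1)$ are bounded, by Lemma 4.1. Hence the exceptional events contribute $O(\varepsilon)$, and Lemma 5.2 gives an $L^p$ error of at most $CL^2\varepsilon$.

By Fubini's theorem, some fixed value of $(\xi,B)$ achieves the same bound, so the method can be taken deterministic. For large $n$, choose the smallest $\varepsilon$ with $C_2L^9/\varepsilon\le n$. Then $L^2\varepsilon\le C(\log n)^{11}/n$. The remaining values of $n$ are absorbed in $C$. ∎

**Remark 5.4.** Theorem 5.1 counts evaluations of $W$ only. Between two of them, the method solves an equation driven by an auxiliary bridge, and we do not claim that its arithmetic cost is of order $n$. The scheme (1.2), in contrast, needs one evaluation of $b$ and one of $\Phi_h$ per increment.

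## 6. Conclusion

For equation (1.1), convexity of the potential alone gives domain preserving approximations of optimal order: $1/2$ on uniform grids, and one with adaptive observations. In the gradient case, the scheme (1.2) preserves the invariant measure, and its stationary error bound does not depend on the potential or on the time horizon. The identity (3.3) replaces the smoothness, growth and inverse moment conditions of earlier analyses.

The proofs use additive isotropic noise and the gradient form of the singular drift. They do not cover multiplicative noise that cannot be transformed away. They also leave open how cheaply $\Phi_h$ can be evaluated for a general potential in high dimension.
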